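\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Random Euler products and $L$-functions]
{Random Euler products, random matrices and $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We condition a random Euler product over $\F_q[T]$ to satisfy the
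functional equation of a quadratic $L$-function. This forces the
Riemann hypothesis, and for fixed $q$ and large conductor the zeros
have the local statistics of a Jacobi ensemble with $\beta=3$. Thus
the Euler product does change the spacing of the zeros, but it does
not produce the $\beta=2$ statistics of arithmetic $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of arithmetic $L$-functions are believed to be spaced like
the eigenvalues of Haar distributed matrices from the compact
classical groups~\cite{Mo,KS}. In all of these ensembles the
eigenvalues repel with exponent $\beta=2$. An $L$-function has two
defining properties, a functional equation and an Euler product, and
one would like to know what each contributes to this exponent.

Farmer, Mezzadri and Snaith~\cite{FMS} isolated the functional
equation. They found that a random polynomial with a functional
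equation, restricted to have its zeros on the critical line, has
$\beta=1$. They asked whether the Euler product does anything to the
zeros besides putting them on the line, and they suggested that it is
responsible for the change from $\beta=1$ to $\beta=2$. Their model
contains no Euler product, so it could not test this suggestion.

Here we answer the question over a fixed finite field, where
$L$-functions are polynomials and both properties can be imposed
exactly. We choose an Euler product at random and condition on the
functional equation, assuming nothing about the zeros. The zeros then
move onto the critical line, and their repulsion exponent is $3$.

\subsection{Random polynomials}

A real self-reciprocal polynomial of degree $2g$ with all its zeros on
the unit circle has zeros $e^{\pm i\theta_j}$, where $\theta$ lies in
the simplex
\[
\Omega=\{0\le\theta_1\le\dots\le\theta_g\le\pi\}.
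\]
The Jacobian from the coefficients to the angles
is~\cite[Lemma~2.2]{FMS}
\begin{equation}
J(\theta)=\prod_{j}2\sin\theta_j\prod_{i<j}|2\cos\theta_i-2\cos\theta_j| .
\end{equation}
Let $\mu_\beta$ be the probability measure on $\Omega$ with density
proportional to $J^\beta$. This is a Jacobi ensemble. Uniformly
distributed coefficients give $\mu_1$, while Haar measure on $USp(2g)$
gives $\mu_2$. For complex coefficients the analogue of $\mu_1$ is the
Circular Orthogonal Ensemble~\cite{FMS,PS}. Linear repulsion had been
found earlier for Gaussian coefficients~\cite{BBL}.

Our polynomials will have integer coefficients, so we must sum over
lattice points. DiPippo and Howe~\cite{DH} compared the number of such
polynomials with a volume when $g$ is fixed and the size $q$ of the
field grows. For fixed $q$, their bounds and those of Lipnowski and
Tsimerman~\cite{LT} determine the logarithm of this number
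asymptotically. We need a weighted count with relative error $o(1)$,
and we prove one in Section~\ref{sec:lattice}.

\subsection{$L$-functions}

Fix an odd prime power $q$, and let $Q\in\F_q[T]$ be monic and
squarefree of degree $2g+1$. A \emph{prime} is a monic irreducible
polynomial. Given signs $f(\fp)=\pm1$ at the primes $\fp\nmid Q$, put
\begin{equation}\label{eq:euler}
L(u,f)=\prod_{\fp\nmid Q}\bigl(1-f(\fp)u^{\deg\fp}\bigr)^{-1}
=\sum_{k\ge0}a_ku^k,\qquad u=q^{-s}.
\end{equation}
When $f$ is the quadratic character $\chi_Q=(Q/\cdot)$, this is a
polynomial of degree $2g$ satisfying the functional equation
\begin{equation}\label{eq:fe}
a_{2g-k}=q^{g-k}a_k\qquad(0\le k\le g).
\end{equation}
Any real polynomial of degree $2g$ with $a_0=1$ satisfying
\eqref{eq:fe} can be written as
\begin{equation}\label{eq:zeros}
P(u)=\prod_{a=1}^{2g}(1-\sqrt q\,z_au).
\end{equation}
We call the $z_a$ its zeros. Those off the unit circle form pairs
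$z,1/\bar z$, and we write $M$ for the number of such pairs, counted
with multiplicity. The Riemann hypothesis is the statement $M=0$. When
it holds we identify $P$ with a point $\theta\in\Omega$.

Weil proved the Riemann hypothesis for $L(u,\chi_Q)$. Katz and
Sarnak~\cite{KS} showed that, for $Q$ chosen at random, the law of the
angles tends to $\mu_2$ as $q\to\infty$. They conjectured the same
local statistics for fixed $q$ as $g\to\infty$.

From now on the $f(\fp)$ are independent and uniformly distributed
signs. Random Euler products have been combined with random matrices
by Gonek, Hughes and Keating~\cite{GHK} and, over function fields, by
Sawin~\cite{Sa}. In those models the matrices, and with them the value
$\beta=2$, are part of the definition. Ours has no input except
\eqref{eq:euler} and~\eqref{eq:fe}.

\subsection{Results and discussion}

For $D\ge2g$ let $\cE_D$ be the event that \emph{the functional
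equation holds to order $D$}. This means that the coefficients of
$L(u,f)$ satisfy \eqref{eq:fe} and that $a_k=0$ for $2g<k\le D$. On
this event we set $P=\sum_{k\le2g}a_ku^k$. The events $\cE_D$ decrease
to the event that $L(u,f)$ satisfies the functional equation exactly.
Each has positive probability, because it depends on finitely many
signs and it occurs for $f=\chi_Q$.

Throughout, $g$ is sufficiently large in terms of $q$, implied
constants depend only on $q$, and all statements are uniform in $Q$.

\begin{theorem}\label{thm:rh}
There is a constant $C=C(q)$ such that, for all $D\ge2g$ and $m\ge1$,
\[
\Pr(M\ge m\mid\cE_D)\le e^{Cg}(g/D)^m .
\]
In particular, if $g\to\infty$ and $D/g\to\infty$, then the proportion
of zeros on the critical line tends to $1$ in probability. For fixed
$g$, the conditional probability of the Riemann hypothesis tends to
$1$ as $D\to\infty$.
\end{theorem}

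To describe the spacing, put $\theta_0=0$, $\theta_{g+1}=\pi$ and
$\delta_j=\theta_{j+1}-\theta_j$. On the interior of $\Omega$ we use
the complete metric
\[
\dist(\theta,\theta')=\max_{0\le j\le g}|\log(\delta_j/\delta'_j)| .
\]

\begin{theorem}\label{thm:three}
As $D\to\infty$, the law of $P$ given $\cE_D$ converges to a
probability measure $\nu$ on polynomials whose zeros are simple and
lie on the unit circle. There is a coupling of $\theta\sim\nu$ and
$\theta'\sim\mu_3$ such that
\[
\dist(\theta,\theta')\le g^{-9/10}
\]
with probability $1-O(g^{-1/75})$.
\end{theorem}

All of the gaps therefore agree simultaneously, up to factors
$1+o(1)$, with those of the ensemble whose density is the $3/2$ power
of the Haar density of $USp(2g)$. This includes the low-lying zeros.
They have the hard edge limit of the $\beta=3$ Jacobi
ensemble~\cite{HM}, which becomes the $\mathrm{Sine}_3$ process far
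from the edge~\cite{Ho}.

We record two explicit consequences. Write $p_k=\sum_az_a^k$, let
$\eta_k$ be $1$ for even $k$ and $0$ for odd $k$, and put
\[
K=\lfloor(\log g)^2\rfloor .
\]

\begin{corollary}\label{cor}
Let $g\to\infty$.
\begin{enumerate}
\item[(a)] Let $\bar\delta_j$ be the mean of $\delta_j$ under $\mu_3$.
Uniformly for $1\le j<g$ and $0<s\le1$,
\[
s^4/32-o(1)\le\nu(\delta_j\le s\bar\delta_j)\le11s^4+o(1).
\]
\item[(b)] Under $\nu$, the variable $(p_K+\eta_K)/\sqrt K$ tends in
distribution to a normal variable with mean $0$ and variance $2/3$.
\end{enumerate}
\end{corollary}

The order of magnitude in (a) is $s^2$ for $\mu_1$ and $s^3$ for
$\mu_2$. For the true $L$-functions $L(u,\chi_Q)$, with $q$ fixed and
$Q$ random, the variable in (b) has limiting variance $1$, by the
moment calculations of Roditty-Gershon~\cite{RG}. So these
$L$-functions can be told apart unconditionally from random Euler
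products with the same functional equation, although both satisfy the
Riemann hypothesis.

The exponent has a simple origin. Before conditioning, the $p_k$ are
nearly independent Gaussians with mean $-\eta_k$ and variance $k$,
like the traces of a matrix in $USp(2g)$~\cite{DS}. Their joint
density, evaluated at a configuration on the circle, is the Boltzmann
factor of a logarithmic gas and is proportional to $J^2$. This is a
familiar way of seeing $\beta=2$ in the primes, but it takes $d\theta$
as the reference measure. The polynomials which can actually occur
form a lattice in the space of coefficients, and their density in
$\Omega$ is the Jacobian $J$. The two factors multiply to give $J^3$.
Since we condition on events of positive probability, there is no
reference measure left to choose.

Thus the answer to the question of~\cite{FMS} is yes: the Euler
product raises the exponent, and it raises it by $2$. An explanation
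of the value $\beta=2$ must use more than the Euler product, the
functional equation and the Riemann hypothesis, with the signs
otherwise left random. We stress two limitations. In
Theorem~\ref{thm:three} we let $D\to\infty$ first; we expect, but do
not prove, that $D/g\to\infty$ is enough for the bulk statistics. And
we prove nothing about Dirichlet series over $\Z$.

Three ideas are borrowed. The proof of Lemma~\ref{lem:energy}(a)
adapts the rank and trace argument by which Alp\"oge and
Furman~\cite{AF} control zeros of the zeta-function off the line. The
motion of zeros under the heat equation comes from \cite{dB,CSV}.
Moving the particles of a logarithmic gas by a smooth change of
variables is the method of \cite{Jo,BFG}.

Section~\ref{sec:proofs} deduces the theorems from three lemmas, which
are proved in Sections~\ref{sec:weights} and~\ref{sec:lattice}.
Appendix~A contains the estimate for $\mu_3$ used in
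Corollary~\ref{cor}(a).

\section{Proofs of the theorems}\label{sec:proofs}

Let $n_d$ be the number of primes of degree $d$ not dividing $Q$, and
let $S_d$ be the sum of $f(\fp)$ over these primes. The $S_d$ are
independent, and $dn_d\le q^d$. For a power series $P$ with constant
term $1$, define $p_k$ by $\log P=-\sum_kq^{k/2}p_ku^k/k$; this agrees
with the earlier definition for~\eqref{eq:zeros}. Put
\[
t_k=p_k+\eta_k,\qquad s_k=-kq^{-k/2}S_k .
\]
Taking the logarithm of \eqref{eq:euler} and using
$\sum_{\deg\fp\mid j}\deg\fp=q^j$, we get
\begin{equation}\label{eq:explicit}
t_k=\sum_{\substack{d\mid k\\ k/d\text{ odd}}}q^{(d-k)/2}s_d+q^{-k/2}\rho_k .
\end{equation}
Here $\rho_k=0$ for odd $k$. For even $k$ it is the sum of $\deg\fp$
over the $\fp\mid Q$ whose degree divides $k/2$. So
$0\le\rho_k\le\min(2g+1,q^{k/2})$. The system \eqref{eq:explicit} is
triangular, and we use it to define $S_d(P)$ for any $P$.

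Let $\cP$ be the set of integer polynomials of degree $2g$ with
$a_0=1$ which satisfy \eqref{eq:fe} and are congruent to $L(u,\chi_Q)$
modulo $2$. Since $q$ is odd, $\cP$ is parametrized by
$a_1,\dots,a_g$, each running over a residue class modulo $2$.

Changing one sign $f(\fp)$ of degree $d$ from $-1$ to $1$ raises $S_d$
by $2$ and multiplies $L(u,f)$ by $(1+u^d)/(1-u^d)=1+2u^d+\cdots$.
Hence $L(u,f)\equiv L(u,\chi_Q)$ modulo $2$, and $P\in\cP$ on $\cE_D$.
Conversely, every element of $1+2u\Z[[u]]$ is a product of integer
powers of these factors. So for $P\in\cP$ each $S_d(P)$ is an integer
of the same parity as $n_d$. Put
\[
b_d=\max_S\Pr(S_d=S),\qquad r_d=r_d(P)=b_d^{-1}\Pr(S_d=S_d(P))\in[0,1].
\]
Then for $P\in\cP$,
\begin{equation}\label{eq:prob}
\Pr\bigl(L(u,f)\equiv P\bmod u^{D+1}\bigr)=\prod_{d\le D}b_dr_d(P).
\end{equation}
The first lemma compares this product with a Gaussian weight.

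\begin{lemma}\label{lem:binomial}
Let $P\in\cP$.
\begin{enumerate}
\item[(a)] If $r_1\cdots r_{k-1}>0$, then $|t_k-s_k|\le3$. If also
$k>K$, then $t_k-s_k=O(q^{-k/6})$.
\item[(b)] If $k>g$ and $r_1\cdots r_k>0$, then
$\log r_k\le-t_k^2/(2k+2)+O(q^{-k/7})$.
\item[(c)] If $M=0$ and $r_1\cdots r_K>0$, then
$\log r_k=-t_k^2/(2k)+O(q^{-k/7})$ for every $k>K$.
\end{enumerate}
\end{lemma}

The second lemma evaluates the Gaussian weight in terms of the zeros.
We write $y=(p_1,\dots,p_K)$ and
\[
E(y)=\sum_{k\le K}\frac{(y_k+\eta_k)^2}{k},\qquad
\varphi(y)=e^{-3E(y)/4}\prod_{k\le K}\Bigl(\frac3{4\pi k}\Bigr)^{1/2}.
\]
Thus $\varphi$ is a probability density on $\R^K$. Also put
$\mu=\mu_3$, $Z=g!\int_\Omega J^3\,d\theta$, and
\[
A_0=\{\theta:\ |\theta_j-\pi j/(g+1)|\le1/g\ \text{ for all }j\}.
\]

\begin{lemma}\label{lem:energy}
Let $D\ge g$.
\begin{enumerate}
\item[(a)] For every $P\in\cP$,
\[
\frac14\sum_{k\le g}\frac{t_k^2}k+\sum_{g<k\le D}\frac{t_k^2}{k+1}
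\ge\bigl(2g+2M+\tfrac12\bigr)\log\frac Dg-O(g).
\]
\item[(b)] For $\theta\in\Omega$ put
$W_D=D^{g+1/4}\exp(-\sum_{k\le D}t_k^2/2k)$. Then $W_D\to c_gJ^2$ as
$D\to\infty$, where $c_g=e^{O(g)}$ depends only on $g$. Moreover
$J^2e^{E(y)/2}\le e^{O(gK)}$.
\item[(c)] If all $\delta_j\ge1/(2g)$, then $W_D=e^{O(g)}J^2$.
\item[(d)] On $A_0$ we have $p_k=O(k)$, and
$Z\mu(A_0)\ge e^{-O(g)}g^{3g/2}$.
\end{enumerate}
\end{lemma}

The third lemma replaces a sum over $\cP$ by an integral. Let $\cP_K$
be the set of vectors $y(P)$ with $P\in\cP$. For $y\in\cP_K$ and
$A\subset\Omega$ put
\begin{equation}\label{eq:lambda}
\lambda_y(A)=\ell\sum_{\substack{\theta\in\cP\cap A\\ y(\theta)=y}}J(\theta)^2,
\qquad \ell=\prod_{K<k\le g}\ell_k,\quad \ell_k=2kq^{-k/2}.
\end{equation}
Let $A^\kappa$ be the closed $\kappa$-neighbourhood of $A$ for
$\dist$. Put $\epsilon=g^{-9/10}$ and
$\cB=\{y\in\R^K:|y|\le g^{1/100}\}$.

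\begin{lemma}\label{lem:lattice}
There are a compact set $\Omega_0\supset A_0$ in the interior of
$\Omega$ with $\mu(\Omega_0)=1-O(g^{-2})$, and a set
$\cX\subset\cP\cap\Omega$ of at most $q^{g(g+1)/4}\exp(-2g^{4/3})$
points, with the following properties. For every $y\in\cP_K$,
\begin{equation}\label{eq:upper}
\lambda_y(\Omega\setminus\cX)\le
Z\varphi(y)\exp\bigl(O(g^{-1/75})+2g^{-1/30}|y|^2\bigr).
\end{equation}
For every $y\in\cP_K\cap\cB$ and every compact $A\subset\Omega_0$,
\begin{equation}\label{eq:lower}
\lambda_y(A^\epsilon)\ge\bigl(1-O(g^{-1/75})\bigr)Z\varphi(y)\mu(A).
\end{equation}
\end{lemma}

We shall use the point $y^0\in\cP_K$ at which $S_d\in\{0,1\}$ for all
$d\le K$. There $r_1=\dots=r_K=1$. By Lemma~\ref{lem:binomial}(a) its
coordinates are bounded, so $y^0\in\cB$ and $\varphi(y^0)\ge e^{-K^2}$.

\begin{proof}[Proof of Theorem~\ref{thm:rh}]
Put $C_D=\prod_{g<d\le D}b_d$. For any $f$, let $P_f$ be the element
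of $\cP$ which agrees with $L(u,f)$ up to the term $u^g$. By
\eqref{eq:prob},
\[
\Pr(\cE_D,\ M\ge m)=C_D\,\mathbb E\Bigl[1_{M(P_f)\ge m}\prod_{g<k\le D}r_k(P_f)\Bigr].
\]
Lemmas~\ref{lem:binomial}(b) and~\ref{lem:energy}(a) bound the
quantity in brackets by
\[
e^{O(g)}(g/D)^{g+m+1/4}\exp\Bigl(\frac18\sum_{k\le g}\frac{t_k^2}k\Bigr).
\]
By Lemma~\ref{lem:binomial}(a),
$t_k^2/(8k)\le S_k^2/(4n_k)+O(1)$, where $S_k^2/n_k$ is read as $0$ if
$n_k=0$. A sum $S$ of $n$ random signs satisfies
$\mathbb Ee^{S^2/4n}=\mathbb Ee^{\xi S/\sqrt{2n}}\le\mathbb Ee^{\xi^2/4}=\sqrt2$,
where $\xi$ is an independent standard normal variable. Therefore
\begin{equation}\label{eq:num}
\Pr(\cE_D,\ M\ge m)\le C_De^{O(g)}(g/D)^{g+m+1/4}.
\end{equation}

To bound $\Pr(\cE_D)$ from below we keep only those
$P\in\cP\cap A_0^\epsilon$ with $y(P)=y^0$. All their gaps are at
least $1/(2g)$. So Lemmas~\ref{lem:binomial}(c) and
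\ref{lem:energy}(c) give
\[
\prod_{k\le D}r_k\gg\exp\Bigl(-\sum_{k\le D}\frac{t_k^2}{2k}\Bigr)
\ge e^{-O(g)}D^{-g-1/4}J^2 .
\]
We have $b_d\gg(n_d+1)^{-1/2}\gg\ell_d/\sqrt d$, and hence
$\prod_{d\le g}b_d\ge e^{-O(g)}g^{-g/2}\ell$. Now \eqref{eq:prob},
\eqref{eq:lower} and Lemma~\ref{lem:energy}(d) give
\[
\Pr(\cE_D)\ge C_De^{-O(g)}g^{-g/2}D^{-g-1/4}\lambda_{y^0}(A_0^\epsilon)
\ge C_De^{-O(g)}(g/D)^{g+1/4}.
\]
Dividing \eqref{eq:num} by this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Theorem~\ref{thm:rh} we need only consider the finite set
$\cP\cap\Omega$. The numbers $r_1,\dots,r_K$ depend only on $y$, and
we put
\[
\Psi(y)=e^{E(y)/2}\prod_{d\le K}r_d\le e^{E(y)/2}.
\]
By Lemmas~\ref{lem:binomial}(c) and~\ref{lem:energy}(b), the limit
\begin{equation}\label{eq:w}
w(P)=\lim_{D\to\infty}c_g^{-1}D^{g+1/4}\prod_{k\le D}r_k(P)
=\bigl(1+O(1/g)\bigr)\Psi(y)J^2
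\end{equation}
exists for $P\in\cP\cap\Omega$. It vanishes if $P$ has a multiple
zero, and by \eqref{eq:lower} at $y^0$ it does not vanish identically.
So the conditional law converges to $\nu=w/\sum w$. Up to a factor
$1+O(1/g)$, the measure $\ell w$ equals $\sum_y\Psi(y)\lambda_y$.

Let
\[
\Sigma=\sum_{y\in\cP_K\cap\cB}\Psi(y)\varphi(y)\ge\varphi(y^0)\ge e^{-K^2}.
\]
We claim that the total mass of $\ell w$ is at most
$(1+O(g^{-1/75}))Z\Sigma$. There are three contributions.

First, $\Psi J^2\le e^{O(gK)}$ by Lemma~\ref{lem:energy}(b), and
$\ell\le e^{O(g\log g)}q^{-g(g+1)/4}$. So the points of $\cX$
contribute at most $\exp(-g^{4/3})$. This is negligible, since $Z\ge1$
by Lemma~\ref{lem:energy}(d).

Second, $\Psi$ is supported on $\prod_{d\le K}(n_d+1)=e^{O(K^2)}$
points, and for $y\notin\cB$ we have
$\Psi(y)\varphi(y)\le e^{-E(y)/4}\le e^{-|y|^2/5K}$. Hence
\begin{equation}\label{eq:tail}
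\sum_{y\in\cP_K\setminus\cB}\Psi(y)\varphi(y)\exp(2g^{-1/30}|y|^2)\le\exp(-g^{1/60}).
\end{equation}
By \eqref{eq:upper}, the points outside $\cX$ with $y\notin\cB$ are
negligible too.

Third, $g^{-1/30}|y|^2\le g^{-1/75}$ on $\cB$. So \eqref{eq:upper}
bounds the remaining contribution by $(1+O(g^{-1/75}))Z\Sigma$, and
the claim follows.

Now let $A$ be any closed set. Apply \eqref{eq:lower} to
$A\cap\Omega_0$, multiply by $\Psi(y)$ and sum over
$y\in\cP_K\cap\cB$. With the claim, this gives
\[
\nu(A^\epsilon)\ge\mu(A)-O(g^{-1/75}).
\]
By Strassen's theorem~\cite{St}, such an inequality for all closed
sets in a complete separable metric space gives a coupling in which
the distance exceeds $\epsilon$ with probability $O(g^{-1/75})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) follows from Theorem~\ref{thm:three} and the inequalities
\eqref{eq:rep} of Appendix~A.

For (b), apply \eqref{eq:lower} with $A=\Omega_0$. By the claim above,
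each $y\in\cP_K\cap\cB$ has $\nu$-probability at least
$(1-O(g^{-1/75}))\Psi(y)\varphi(y)/\Sigma$. In view of
\eqref{eq:tail}, the law of $y$ is therefore within $o(1)$ in total
variation of the law proportional to $\Psi\varphi$. The latter is the
unconditioned law of $S_1,\dots,S_K$, reweighted by
$\exp(-\frac14\sum_{k\le K}t_k^2/k)$. Only the term $k=K$ involves
$S_K$, and $t_K=s_K+o(1)$ uniformly. Without the weight, $s_K/\sqrt K$
is independent of $S_1,\dots,S_{K-1}$ and tends to a standard normal
variable. Multiplying the standard normal density by $e^{-x^2/4}$
gives variance $2/3$.
\end{proof}

\section{Calculation of the weights}\label{sec:weights}

\begin{proof}[Proof of Lemma~\ref{lem:binomial}]
If $r_d>0$ then $|S_d|\le n_d$, so $|s_d|\le q^{d/2}$. The terms of
\eqref{eq:explicit} other than $s_k$ have $d\le k/3$. Hence
\[
|t_k-s_k|\le\tfrac32q^{-k/6}+\min(1,3gq^{-k/2}),
\]
which proves (a). Here and below we use that every fixed power of $g$
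is $e^{o(k)}$ when $k>K$.

For a sum of $n$ signs, the probabilities of the values $S+2$ and
$S\ge0$ are in the ratio $(1-x)/(1+x)\le e^{-2x}$, where
$x=(S+1)/(n+1)$. Multiplying these ratios, we obtain
\[
\log r_k\le-\frac{S_k^2-1}{2(n_k+1)}
\le-\frac{s_k^2}{2k(1+kq^{-k})}+\frac1{n_k+1}.
\]
For $k>K$ the prime polynomial theorem gives $kn_k=q^k+O(q^{k/2})$. By
(a) we have $t_k^2\le(1+q^{-k/6})s_k^2+O(q^{-k/6})$. Since
$k(1+kq^{-k})(1+q^{-k/6})\le k+1$ for large $k$, part (b) follows.

For (c) we use induction on $k>K$. If $r_1\cdots r_{k-1}>0$, then (a)
applies, and $|t_k|\le2g+1$ gives $|s_k|\le3g$. So
$|S_k|\le n_k^{2/3}$ and $r_k>0$. By Stirling's formula,
\[
\log r_k=-\frac{S_k^2}{2n_k}+O\Bigl(\frac1{n_k}+\frac{S_k^2}{n_k^2}+\frac{S_k^4}{n_k^3}\Bigr)
=-\frac{s_k^2}{2k}+O(g^4q^{-k/2}).
\]
Replacing $s_k$ by $t_k$ costs $O(gq^{-k/6})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
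For all $k\in\Z$ put $t_k=\sum_az_a^k+\frac12+\frac12(-1)^k$. These
numbers are real, and $t_{-k}=t_k$.

(a) We first show that, for every integer $R\ge1$,
\begin{equation}\label{eq:rank}
\sum_{|k|<R}(R-|k|)t_k^2\ge R^2\bigl(2g+2M+\tfrac12\bigr).
\end{equation}
The left side is $R^2\tr Y^2$, where
$Y=R^{-1}(t_{j-l})_{0\le j,l<R}$. Put
$v(z)=R^{-1/2}(z^j)_{0\le j<R}$. A zero on the circle contributes
$v(z)v(z)^*$ to $Y$. A pair off the circle, with $v=v(z)$ and
$v'=v(1/\bar z)$, contributes
\[
vv'^*+v'v^*=\tfrac12(v+v')(v+v')^*-\tfrac12(v-v')(v-v')^*,
\]
which has trace $2$. So $Y=Y_1-Y_1'+Y_2+Y_3$ with all four matrices
positive semidefinite, where:
\begin{itemize}
\item $Y_1$ has rank at most $M$, and $\tr(Y_1-Y_1')=2M$;
\item $Y_2$ has trace $2g-2M$ and rank at most $2g-2M$;
\item $Y_3=\frac12v(1)v(1)^*+\frac12v(-1)v(-1)^*$ has trace $1$ and
rank at most $2$.
\end{itemize}
Let $\Pi_i$ be the orthogonal projection onto the sum of the ranges of
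$Y_1,\dots,Y_i$, and put $X=\Pi_1+\frac12\Pi_2+\frac12\Pi_3$. Then
$X\le2I$, $X\ge\Pi_2$ and $X\ge\frac12\Pi_3$, and $X$ acts as $2$ on
the range of $Y_1$. With $N=4M+(2g-2M)+\frac12$, it follows that
$\tr YX\ge N$. The bounds on the ranks give $\tr X^2\le N$. Hence
$\tr Y^2\ge2\tr YX-\tr X^2\ge N$, which is \eqref{eq:rank}.

Multiply \eqref{eq:rank} by $\omega_R=1/(R(R+1)(R+2))$ and sum over
$8g<R\le D$. We may assume $D>8g$, since otherwise (a) is trivial. The
right side becomes $(2g+2M+\frac12)\log(D/g)+O(g)$. On the left we use
\[
\sum_{R>8g}R\omega_R\le\frac1{8g},\qquad
\sum_{R>k}(R-k)\omega_R=\frac1{2(k+1)}.
\]
The term $k=0$ contributes $O(g)$. The terms $\pm k$ contribute at
most $t_k^2/(4g)$ for $1\le k\le g$, and at most $t_k^2/(k+1)$ for
$k>g$. This proves (a).

(b) Write $t_k=\sum_wc_ww^k$, with charges $c_w=1$ at the points
$e^{\pm i\theta_j}$ and $c_w=\frac12$ at $\pm1$. If these points are
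distinct, then $\sum c_w^2=2g+\frac12$ and
$\prod_{w\ne w'}|w-w'|^{c_wc_{w'}}=\sqrt2\,J^4$. Expanding the square,
\[
\sum_{k\le D}\frac{t_k^2}k=\bigl(2g+\tfrac12\bigr)(\log D+\gamma)-\log(\sqrt2\,J^4)+o(1)
\qquad(D\to\infty),
\]
where $\gamma$ is Euler's constant. If some of the points coincide,
then the coefficient of $\log D$ is larger and $J=0$. This proves the
first assertion.

For the second we may assume $J>0$. Take $r=1-1/g$. Since
$|w-rw'|^2\ge r|w-w'|^2$ and
$\sum_{w,w'}c_wc_{w'}\log|w-rw'|=-\sum_kr^kt_k^2/k$, we get
\[
4\log J\le-\sum_{k\le K}r^kt_k^2/k+O(g\log g).
\]
It remains to note that $(1-r^k)t_k^2/k\le(2g+1)^2/g$.

(c) The points $w$ are now separated by $\gg1/g$. The
Montgomery--Vaughan mean value theorem~\cite{MV} then gives
$\sum_{k\le x}t_k^2=(x+O(g))\sum c_w^2$. By partial summation,
$W_{D'}/W_D=e^{O(g)}$ for all $D'\ge D\ge g$. Let $D'\to\infty$.

(d) On $A_0$, the counting function of the angles $\pm\theta_j$
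differs from $gx/\pi$ by $O(1)$. Parseval's identity gives
$\sum_kp_k^2/k^2=O(1)$. So $p_k=O(k)$ and $\sum_{k\le g}t_k^2/k=O(g)$.
Part (c) with $D=g$ now gives $J^2\ge e^{-O(g)}g^g$ on $A_0$. Since
$A_0$ has volume $(2/g)^g$, the bound for
$Z\mu(A_0)=g!\int_{A_0}J^3d\theta$ follows.
\end{proof}

\section{Calculation of the lattice sums}\label{sec:lattice}

We prove Lemma~\ref{lem:lattice}. We first discard the polynomials
whose zeros are unevenly distributed, and then separate the zeros of
the others. After that we can remove the lattice conditions one
coordinate at a time.

Put $\alpha_k=q^{-k/2}a_k$, so that for $\theta\in\Omega$
\[
F(x):=\prod_j(2\cos x-2\cos\theta_j)=\sum_{k=0}^{2g}\alpha_ke^{i(k-g)x}.
\]
By Newton's identities, $p_k+k\alpha_k$ is a polynomial in
$\alpha_1,\dots,\alpha_{k-1}$. We may therefore use either
$\alpha=(\alpha_1,\dots,\alpha_g)$ or $p=(p_1,\dots,p_g)$ as
coordinates on $\Omega$, and
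\[
dp=g!\,d\alpha=g!\,J\,d\theta,\qquad Z\,d\mu=J^2dp .
\]

A \emph{grid} is a set in which each $\alpha_k$, $1\le k\le g$, runs
independently over an arithmetic progression of step
$h_k\in[q^{-k/2},2q^{-k/2}]$. On a grid, once $p_1,\dots,p_{k-1}$ are
fixed, $p_k$ runs over a progression of step $\ell_k=kh_k$. The set
$\cP$ is a grid. We define $\lambda_y$ for any grid as in
\eqref{eq:lambda}, using its own steps $\ell_k$.

Let $\cU$ be the set of $\theta\in\Omega$ with
$\max_j|\theta_j-\pi j/g|>g^{-1/20}$.

\begin{lemma}\label{lem:rare}
Every grid has at most $q^{g(g+1)/4}\exp(-2g^{4/3})$ points in $\cU$.
\end{lemma}

\begin{proof}
Divide $[0,\pi]$ into $\lceil g^{1/4}\rceil$ equal intervals. We claim
that if $\theta\in\cU$, then $|F|<\exp(-g^{3/4})$ throughout one of
them. Suppose not. Put $r=1-g^{-1/8}$ and
\[
U(x)=\sum_a\log|1-re^{ix}z_a|=-\sum_k\frac{r^kp_k}k\cos kx .
\]
Then $U\ge g\log r+\log|F|$ and $|U'|\le2g^{9/8}$, so
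$U\ge-O(g^{7/8})$ everywhere. As $U$ has mean zero, its $L^1$ norm is
$O(g^{7/8})$. Thus $p_k/k=O(g^{7/8})$ for $k\le g^{1/8}$. By the
Erd\H os--Tur\'an inequality~\cite{KN} with $n=\lfloor g^{1/16}\rfloor$,
the number of zeros in any arc differs from $g/\pi$ times its length by
\[
O\Bigl(g/n+\sum_{k\le n}|p_k|/k\Bigr)=O(g^{15/16}).
\]
So $\theta_j-\pi j/g=O(g^{-1/16})$, a contradiction.

Fix one of the intervals, and count the grid points of $\Omega$ for
which $F$ is that small on it, choosing the coordinates in order.
Since $|p_k|\le2g$, there are at most $5gq^{k/2}$ choices for $p_k$.

For the last $\lfloor g^{2/3}\rfloor$ values of $k$ we can do better.
If $F$ and $\tilde F$ have the same $\alpha_1,\dots,\alpha_{k-1}$,
then $F-\tilde F$ is a polynomial in $2\cos x$ of degree at most
$g-k$, with top coefficient $\alpha_k-\tilde\alpha_k$. It is bounded
by $2\exp(-g^{3/4})$ while $2\cos x$ covers an interval of length
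$\gg g^{-1/2}$. Chebyshev's bound for the leading coefficient gives
\[
|\alpha_k-\tilde\alpha_k|\le2\exp(-g^{3/4})\,O(g^{1/2})^{g-k}\le\exp(-g^{3/4}/2).
\]
So there are at most $2q^{k/2}\exp(-g^{3/4}/2)$ choices for these $k$.
The total count is at most
$q^{g(g+1)/4}\exp(O(g\log g)-g^{17/12}/3)$.
\end{proof}

Let $H_\tau$ be the map $\alpha_k\mapsto e^{-\tau k(2g-k)}\alpha_k$,
and let $H=H_\tau$ with $\tau=g^{-5}$. Then $H\cP$ is a grid, and
$\det H=1-O(g^{-2})$.

\begin{lemma}\label{lem:heat}
If $\theta\in\Omega$, then $H\theta\in\Omega$ and all gaps of
$H\theta$ are at least $g^{-6}$. Moreover
\[
J(H\theta)^2\ge e^{-g^{-3}}J(\theta)^2,\qquad
|p_k(H\theta)-p_k(\theta)|\le4k^2g^{-3}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that the $2g$ zeros $\phi_a\in\R/2\pi\Z$
of $F$ are distinct. Under $H_\tau$ we have
$\partial_\tau F=-F''-g^2F$. As long as the zeros stay distinct they
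stay real, and they satisfy
\[
\dot\phi_a=\frac{F''(\phi_a)}{F'(\phi_a)}=\sum_{b\ne a}\cot\frac{\phi_a-\phi_b}2 .
\]
Let $\delta=\phi_{a+1}-\phi_a$ be a smallest gap on the circle. Then
\[
\dot\delta=2\cot\frac\delta2-\sum_{b\ne a,a+1}
\int_{\phi_a-\phi_b}^{\phi_{a+1}-\phi_b}\frac{dx}{2\sin^2(x/2)} .
\]
Modulo $2\pi$, the $2g-2$ intervals of integration have length
$\delta$, do not overlap, and lie in $[\delta,2\pi-\delta]$. The
integral over all of $[\delta,2\pi-\delta]$ is $2\cot(\delta/2)$, and
the integrand is at least $\frac12$. Hence
$\dot\delta\ge\pi-g\delta\ge0$. So the zeros never collide, and at
time $\tau\le1/g$ the smallest gap is at least
$(\pi/g)(1-e^{-g\tau})\ge\tau$. The gaps $\delta_0$ and $\delta_g$ are
at least half of this.

Put $\Delta=\prod_{a<b}|e^{i\phi_a}-e^{i\phi_b}|$, so that
$J^2=\Delta\,|F(0)F(\pi)|^{1/2}$. We have
$\partial_\tau\log\Delta=\frac12\sum\dot\phi_a^2\ge0$. At $x=0$ and
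$x=\pi$ we have $F'=0$, and so
$\partial_\tau\log|F|=-g^2-(\log|F|)''\ge-g^2$. This gives the bound
for $J$. Finally,
\[
\dot p_k=\frac{ik}2\sum_{a\ne b}(e^{ik\phi_a}-e^{ik\phi_b})\cot\frac{\phi_a-\phi_b}2,
\]
and each term of the sum is at most $2k$ in modulus.
\end{proof}

Define two compact sets
\begin{align*}
\cG&=\{\theta:\ \max|\theta_j-\pi j/g|\le g^{-1/20},\ \min\delta_j\ge g^{-6}\},\\
\cF&=\{\theta:\ \max|\theta_j-\pi j/g|\le g^{-1/25},\ \min\delta_j\ge g^{-7}\}.
\end{align*}
If $\dist(\theta,\theta')\le\kappa$ then
$|\theta_j-\theta'_j|\le\pi(e^\kappa-1)$. So every point within
distance $g^{-1/22}$ of $\cG$ is in the interior of $\cF$. Comparison
with equally spaced angles gives
\begin{equation}\label{eq:pk}
|p_k|\le2kg\max_j|\theta_j-\pi j/g|+2\qquad(0<k<2g).
\end{equation}

For $w\in\R^m$ with $m\le g$, let $\sigma_w$ be the measure
$J^2dp_{m+1}\cdots dp_g$ on the slice of $\Omega$ where
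$(p_1,\dots,p_m)=w$. When $m=g$ it is a point mass of weight $J^2$, or
zero. The next lemma compares different slices.

\begin{lemma}\label{lem:flow}
Let $A$ be a compact set whose points are all within distance
$\frac12g^{-1/22}$ of $\cG$.
\begin{enumerate}
\item[(a)] Let $K<m\le g$. Suppose that $w,w'\in\R^m$ differ only in
the last coordinate, and by at most $2mq^{-m/2}$. Then, with
$\kappa=q^{-m/3}$,
\[
\sigma_w(A)\le e^\kappa\sigma_{w'}(A^\kappa).
\]
\item[(b)] Let $y,y'\in\R^K$ have length at most $g^{20/21}$. Then,
with $\kappa=K^2|y-y'|/g$,
\[
\frac{\sigma_y(A)}{\varphi(y)}\le
\exp\bigl(g^{-1/30}(1+|y|^2+|y'|^2)\bigr)\frac{\sigma_{y'}(A^\kappa)}{\varphi(y')} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) put $v=w'-w$. In (b) put $m=K$ and $v=y'-y$. Consider the
vector fields $V_k=\sum_i\sin(k\theta_i)\,\partial/\partial\theta_i$
and the $m\times m$ matrix
\[
G_{jk}=2\sum_i\sin j\theta_i\sin k\theta_i=\tfrac12(p_{j-k}-p_{j+k}).
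\]
A nonzero sine polynomial of degree at most $g$ has fewer than $g$
zeros in $(0,\pi)$, so $G$ is positive definite in the interior of
$\Omega$. We have $V_kp_j=-jG_{jk}$. Hence the field
\[
V=\sum_{k\le m}c_kV_k,\qquad c=-G^{-1}(v_j/j)_{j\le m},
\]
satisfies $Vp_j=v_j$ for $j\le m$. Its flow translates
$(p_1,\dots,p_m)$, and in unit time it carries the first slice into
the second. Since $\sum c_k\sin kx$ vanishes at $0$ and $\pi$, the
speed of the flow for $\dist$ is at most $\sum k|c_k|$.

Let $\dv$ denote divergence with respect to $J^3d\theta$. The flow
multiplies $J^2dp$ by the exponential of the integral of $\dv V$ along
the trajectory. It multiplies the slice measure by the same factor,
because it acts by translation on the first $m$ coordinates. We shall
show that on $\cF$ the speed is at most $\kappa<\frac12g^{-1/22}$.
Then trajectories from $A$ stay in $\cF$ for unit time and end in
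$A^\kappa$, and it remains only to estimate $\dv V$ on $\cF$.

Summing the identity
$(z^k-z'^k)\frac{z+z'}{z-z'}=z^k+z'^k+2\sum_{0<j<k}z^jz'^{k-j}$ over
pairs of distinct zeros gives
\[
V_k\log\Delta=\frac12\Bigl((2g-k)p_k+\sum_{0<j<k}p_jp_{k-j}\Bigr).
\]
Also
\[
V_k\sum_i\log\sin\theta_i=\sum_i\sin k\theta_i\cot\theta_i
=\eta_kg+\tfrac12p_k+\sum_{0<j<k/2}p_{k-2j}.
\]
The Euclidean divergence of $V_k$ is $kp_k/2$, and
$J^2=\Delta\prod2\sin\theta_i$. So, with $B=\max_{j\le m}|p_j|$,
\begin{equation}\label{eq:div}
\dv V_k=\tfrac32g(p_k+\eta_k)+O\bigl(mB(1+B)\bigr).
\end{equation}
Finally $V_kc=-G^{-1}(V_kG)c$, and the entries of $V_kG$ are $O(mg)$.
Therefore
\begin{equation}\label{eq:div2}
\dv V=\sum_kc_k\dv V_k+O\bigl(m^3g\|G^{-1}\|\,|c|\bigr).
\end{equation}

(a) It is enough to show that $\|G^{-1}\|\le e^{o(m)}$ on $\cF$,
uniformly for $K<m\le g$. For then the speed and $|\dv V|$ are both at
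most $q^{-m/2}e^{o(m)}\le\kappa$.

Take the nodes $x_l=\theta_{\lceil lg/m\rceil}$, $1\le l\le m$. They
satisfy $|x_l-\pi l/m|\le2g^{-1/25}$, and the numbers $2\cos x_l$
differ from one another by more than $g^{-15}$. For fixed $x$,
consider the function
\[
\Lambda(x')=\log\max(|2\cos x-2\cos x'|,\,g^{-15})\qquad(0\le x'\le\pi).
\]
It has total variation $O(\log g)$. Its mean is $O(g^{-7})$, since
without the truncation the mean is zero. Koksma's
inequality~\cite{KN} bounds the difference between an average over the
nodes and the mean by the variation times the discrepancy, so
\[
\sum_l\Lambda(x_l)=O\bigl((1+mg^{-1/25})\log g\bigr)=o(m).
\]
Omitting one term changes the sum by $O(\log g)=o(m)$. Hence
$\prod_{i\ne l}|2\cos x-2\cos x_i|$ is at most $e^{o(m)}$ for every
$x$, and at least $e^{-o(m)}$ for $x=x_l$.

Let $\psi(x)=\sum_{k\le m}\xi_k\sin kx$. Then $\psi(x)/\sin x$ is a
polynomial in $\cos x$ of degree less than $m$, and
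$\sin x_l\gg g^{-7}$. Lagrange interpolation at the nodes gives
\[
|\xi|^2\le2\|\psi\|_\infty^2\le e^{o(m)}\max_l\psi(x_l)^2\le e^{o(m)}\,\xi^TG\xi,
\]
as required.

(b) On $\cF$ we have $|p_k|\le g^{24/25+o(1)}$ for $0<k\le2K$, by
\eqref{eq:pk}. So $G^{-1}=g^{-1}(I+O(g^{-1/25+o(1)}))$, and
\[
c_k=-\frac{v_k}{kg}+O(g^{-26/25+o(1)}|v|).
\]
The speed is thus at most $K^2|v|/g$. Along a trajectory we have both
$B\le|y|+|y'|$ and $B\le g^{24/25+o(1)}$. So \eqref{eq:div} and
\eqref{eq:div2} give
\[
\dv V=-\sum_{k\le K}\frac{3(p_k+\eta_k)}{2k}v_k
+O\bigl(g^{-1/25+o(1)}|v|(1+|y|+|y'|)\bigr).
\]
The main term is $V\log\varphi$. Integrating along the trajectory
proves~(b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
Take any grid, and let $y$ be the first $K$ coordinates $p_k$ of one
of its points. For $K\le m\le g$ put
\[
\lambda^{(m)}=\ell_{K+1}\cdots\ell_m\sum_w\sigma_w,
\]
where $w$ runs over the first $m$ coordinates of the grid points which
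begin with $y$. Then $\lambda^{(K)}=\sigma_y$ and
$\lambda^{(g)}=\lambda_y$. By Fubini's theorem, $\lambda^{(m-1)}$ is
obtained from $\lambda^{(m)}$ by replacing each $\sigma_w$ by its
average over shifts of the last coordinate by $[0,\ell_m)$. Apply
Lemma~\ref{lem:flow}(a) for each $m$, in either direction, and note
that $\sum_{m>K}q^{-m/3}\le1/g$. For compact $A\subset\cG^\epsilon$ we
obtain
\begin{equation}\label{eq:hybrid}
\lambda_y(A)\le e^{1/g}\sigma_y(A^{1/g}),\qquad
\sigma_y(A)\le e^{1/g}\lambda_y(A^{1/g}).
\end{equation}

If the slice at $y\in\R^K$ meets $\cG^{1/g}$, then $|y|\le g^{20/21}$
by \eqref{eq:pk}. Multiply the inequality of Lemma~\ref{lem:flow}(b)
by $\varphi(y')$ and integrate over $y'\in\cB$. Since
$\int\sigma_{y'}(\Omega)\,dy'=Z$ and $\int_\cB\varphi\ge1-1/g$, we get
\begin{equation}\label{eq:slice}
\sigma_y(\cG^{1/g})\le Z\varphi(y)\exp\bigl(O(g^{-1/75})+g^{-1/30}|y|^2\bigr)
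\end{equation}
for every $y\in\R^K$. By \eqref{eq:hybrid}, the same bound holds for
$\lambda_y(\cG)$ on any grid.

Let $\cX=\{\theta\in\cP\cap\Omega:H\theta\in\cU\}$.
Lemma~\ref{lem:rare}, applied to the grid $H\cP$, bounds its size.
Suppose that $\theta\in(\cP\cap\Omega)\setminus\cX$ and $y(\theta)=y$.
By Lemma~\ref{lem:heat}, $H\theta\in\cG$. The vector
$\tilde y=y(H\theta)$ depends only on $y$, and
$|\tilde y-y|\le g^{-2}$. Passing to $H\cP$ changes $\ell$ by a factor
$1+O(g^{-2})$, and decreases $J^2$ by at most such a factor. So the
bound for $\lambda_{\tilde y}(\cG)$ on the grid $H\cP$ gives
\eqref{eq:upper}.

Put $\Omega_0=\{\theta\in\cG:y(\theta)\in\cB\}$. This contains $A_0$,
by Lemma~\ref{lem:energy}(d). Its complement is covered by three sets
of small measure.
\begin{itemize}
\item The complement of $H\Omega$. Lemma~\ref{lem:heat} gives
$\mu(H\Omega)\ge e^{-g^{-3}}\det H=1-O(g^{-2})$.
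\item The set $\cU$. Averaging Lemma~\ref{lem:rare} over the
translates of $\cP$ in the coordinates $\alpha$ gives
$\int_\cU dp\le2^gg!\exp(-2g^{4/3})$. Since $J^2\le e^{O(gK)}$ and
$Z\ge1$, we get $\mu(\cU)\le\exp(-g^{4/3})$.
\item The part of $\cG$ where $y\notin\cB$. Integrating
\eqref{eq:slice} bounds its measure by $\exp(-g^{1/60})$.
\end{itemize}
Thus $\mu(\Omega_0)=1-O(g^{-2})$.

Finally, let $A\subset\Omega_0$ be compact and let $y,y'\in\cB$.
Lemma~\ref{lem:flow}(b), with the two points interchanged, gives
\[
\varphi(y)\sigma_{y'}(A)\le e^{3g^{-1/75}}\varphi(y')\sigma_y(A^{\epsilon/2}).
\]
Integrating over $y'\in\cB$, we obtain
$\varphi(y)Z\mu(A)\le e^{3g^{-1/75}}\sigma_y(A^{\epsilon/2})$. The
second inequality of \eqref{eq:hybrid} now gives \eqref{eq:lower}.
\end{proof}

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A. Level repulsion in the Jacobi ensemble}

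Fix $1\le j<g$, and write $\delta=\delta_j$ and
$\bar\delta=\bar\delta_j$. We show that for $0<s\le2$,
\begin{equation}\label{eq:rep}
\frac{s^4}{32}\le\mu_3(\delta\le s\bar\delta)\le\frac{32}3s^4 .
\end{equation}

Write the density of $\delta$ as $x^3h(x)$. The function $J/\delta$ is
log-concave on $\Omega$, being a constant times a product of sines of
linear forms and the factor $\sin(\delta/2)/\delta$. By Pr\'ekopa's
theorem~\cite{Pr} a marginal of a log-concave function is log-concave,
so $h$ is log-concave.

The function $h$ is also nonincreasing. To see this, fix the midpoint
of $\theta_j$ and $\theta_{j+1}$ and all the other angles. Then
$\delta$ ranges over an interval beginning at $0$. Apart from the
decreasing factor $\sin(\delta/2)/\delta$, the factors which depend on
$\delta$ come in pairs $\sin(a+b\delta)\sin(a-b\delta)=\sin^2a-\sin^2b\delta$
with $b=\frac14$ or $\frac12$, and these decrease.

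Monotonicity and Markov's inequality give
\[
\mu_3(\delta\le s\bar\delta)\ge(s/2)^4\mu_3(\delta\le2\bar\delta)\ge s^4/32 .
\]
For the upper bound, let $c^4=6h(0)$, so that $x^3h(0)e^{-cx}$ is a
probability density, with mean $4/c$. By log-concavity,
$h(x)-h(0)e^{-cx}$ changes sign at most once, from positive to
negative. Hence $\bar\delta\le4/c$, and
\[
\mu_3(\delta\le s\bar\delta)\le h(0)(s\bar\delta)^4/4\le\tfrac{32}3s^4 .
\]
The same argument gives the order of magnitude $s^{\beta+1}$ for
$\mu_\beta$.

\end{document}
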